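\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}_{\C}}
\newcommand{\RP}{\mathbb{P}_{\R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\begin{document}

\title{A parity argument for the homology of generalized\\ quasi-Fuchsian quotient manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

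How much must one know about the limit set of a discrete group in order to
find the homology of its domain of discontinuity? We show that for surface
groups acting on complex flag varieties very little is needed. This gives a
short proof of the homology calculation of Dumas and Sanders \cite{DS}.

The classical case suggests the method. The limit set of a quasi-Fuchsian
group is a Jordan curve in $\CP^1$. If one point of the curve is deleted,
what remains is a closed copy of $\R$ in $\C$. The compactly supported
cohomology of $\R$ lies in degree one and that of $\C$ in degree two, so the
restriction map is zero however the curve is embedded. It follows that the
complement has the homology of two points. In higher rank the deleted point
becomes a union of Schubert cells, and the same reasoning applies with ``odd''
and ``even'' in place of ``one'' and ``two''.

To state the results we need some notation, which is explained in Section
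\ref{sec:prelim}. Let $S$ be a closed oriented surface of genus at least two,
and put $\pi=\pi_1S$. Let $G$ be a connected complex semisimple Lie group with
Weyl group $W$, let $P,Q<G$ be standard parabolic subgroups with $Q$
symmetric, and put $n=\dim_\C G/P$. An ideal $I\subset W$ of type $(Q,P)$
determines a union of Schubert varieties $\Phi^I\subset G/P$. A $Q$-Anosov
representation $\rho:\pi\to G$ determines a circle of translates of $\Phi^I$,
whose union is the \emph{limit set} $\Lambda$. We write
$\Omega=(G/P)-\Lambda$. When $I$ is balanced, $\W=\rho(\pi)\backslash\Omega$
is a compact complex manifold, by the work of Kapovich-Leeb-Porti \cite{KLP}.

For $G$ simple and adjoint, the basic examples are the \emph{$G$-Fuchsian} and
\emph{$G$-quasi-Fuchsian} representations, which factor through the principal
embedding $\PSL_2\C\to G$. Their deformations through $Q$-Anosov
representations are called \emph{quasi-Hitchin}. The main theorem is:

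\begin{bigthm}\label{thm:A}
Let $G$ be simple and adjoint, let $\rho$ be quasi-Hitchin (for example,
$G$-Fuchsian), and let $I$ be a balanced ideal of type $(Q,P)$. Then, as graded
abelian groups,
\[ H_*(\W,\Z)\simeq H_*(S,\Z)\otimes H_*(\Omega,\Z). \]
\end{bigthm}

\noindent The second factor can be found under weaker hypotheses:

\begin{bigthm}\label{thm:B}
Let $\rho:\pi\to G$ be any $Q$-Anosov representation and let $I$ be a slim
ideal of type $(Q,P)$. For every $k$ there is a split exact sequence
\[
0\to H^{2n-2-k}(\Phi^I,\Z)\to H_k(\Omega,\Z)\to H_k(\Phi^{I^\perp},\Z)\to0 .
\]
\end{bigthm}

\noindent A balanced ideal is slim and satisfies $I^\perp=I$. This leads to
the following description.

\begin{bigthm}\label{thm:C}
Under the hypotheses of Theorem \ref{thm:A}:
\begin{enumerate}
\item The integral homology and cohomology of $\Omega$ are free abelian and
vanish in odd degrees.
\item $H_{2k}(\Omega,\Z)$ has rank $r_k+r_{n-1-k}$, where $r_j$ counts the
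elements of length $j$ in $I/W_P$.
\item The orientation of $S$ determines natural isomorphisms
$H_k(\Omega,\Z)\simeq H^{2n-2-k}(\Omega,\Z)$.
\end{enumerate}
\end{bigthm}

These statements contain Theorems A--C of \cite{DS}, together with the
quasi-Hitchin versions given there as Theorems 5.6 and 5.9. Theorem
\ref{thm:B} is more general than its counterpart, since $G$ need not be simple
and $\rho$ need not be a deformation of a Fuchsian representation.

Dumas and Sanders also show that $G$-quasi-Fuchsian quotient manifolds are not
K\"ahler \cite[Theorem F]{DS}. With Theorem \ref{thm:B} in hand this too has a
short proof, which gives a little more.

\begin{bigthm}\label{thm:D}
Let $G$ be simple of rank at least two, let $\rho:\pi\to G$ be $Q$-Anosov, and
let $I$ be a balanced ideal of type $(Q,P)$. Suppose that some point of $G/Q$
is opposite to every point of the limit curve, as is the case when $\rho$ is
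$G$-quasi-Fuchsian. Then:
\begin{enumerate}
\item Every holomorphic map from $\Omega$ or $\W$ to a complex manifold $Y$
without rational curves is constant. This applies in particular if the
universal cover of $Y$ embeds in $\C^k$.
\item The manifold $\W$ is not K\"ahler, and hence is not projective.
\end{enumerate}
\end{bigthm}

\subsection{Comparison with earlier proofs}

In \cite{DS}, Theorem \ref{thm:B} is obtained from the exact sequence of the
pair $(G/P,\Lambda)$. This requires knowing both $H^*(\Lambda)$ and the
restriction map from $H^*(G/P)$. For the first, the authors use the fact that
$\Lambda$ is a locally trivial bundle over the circle. They trivialize the
bundle in the $G$-Fuchsian case by extending it over the principal rational
curve, and then apply the K\"unneth theorem. For the second, they split
$H_*(G/P)$ by means of the intersection numbers of Schubert varieties. To pass
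from $G$-Fuchsian to quasi-Hitchin representations, they prove that the
diffeomorphism type of $\W$ is constant, using Ehresmann's lemma and curve
selection in the representation variety.

None of these steps occurs here. Once a single translate of $\Phi^I$ has been
deleted, the circle becomes an interval, so there is no bundle to trivialize,
and the restriction map is zero, so there is no map to compute. To deduce
Theorem \ref{thm:A} we keep two brief observations from \cite{DS}: the group
$\PSL_2\R$ acts trivially on homology because it is connected, and the
spectral sequence of the covering $\Omega\to\W$ has no room for differentials.
Deformations are handled by the same exact sequence that proves Theorem
\ref{thm:B}.

We know of no proof of the general calculation other than that of \cite{DS}.
Alessandrini-Maloni-Tholozan-Wienhard \cite{AMTW} have since shown that $\W$ is
a smooth fiber bundle over $S$. This explains the duality in Theorem
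\ref{thm:C}, but does not identify the fiber in general. Hart \cite{Hart}
determines the fiber when $n=3$. We use neither result. Our proof of the
duality adapts Milnor's idea for infinite cyclic coverings \cite{Milnor}.
Compactly supported cohomology of domains of discontinuity was used earlier,
to prove cocompactness, by Guichard-Wienhard \cite{GW}.

The proof of the non-K\"ahler theorem in \cite{DS} combines an estimate for the
Hausdorff dimension of $\Lambda$, Shiffman's extension theorem, and a theorem
of Eyssidieux on linear representations of K\"ahler groups. We replace all
three by the rational curves contained in $\Omega$ and the Hodge decomposition
of $H^1$. The use of compact subvarieties to rule out holomorphic functions is
an old idea; compare L\'arusson \cite{Lar} and Kato \cite{Kato} on domains in
projective space, and Griffiths-Robles-Toledo \cite{GRT} on flag domains. The
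results of \cite{DS} on general uniformized manifolds and on line bundles are
not considered in this paper.

\subsection{An illustrative example}

Let $G=\PSL_3\C$ and let $P=Q$ be a Borel subgroup. The Schubert cells have
real dimensions $0,2,2,4,4,6$, and for the unique balanced ideal, $\Phi^I$
consists of the first three. Deleting one translate of $\Phi^I$ in $\Lambda$
leaves cells of dimensions $4,4,6$ in $G/P$, and cells of dimensions $1,3,3$ in
$\Lambda$. Since no cancellation is possible, $H^*_c(\Omega)$ has generators in
degrees $4,4,6$ and $2,4,4$. By Poincar\'e duality the nonzero Betti numbers of
$\Omega$ are $b_0=1$, $b_2=4$, $b_4=1$. This agrees with the fiber
$(S^2\times S^2)\mathbin{\#}(S^2\times S^2)$ found in \cite{Hart}.

\subsection{Outline}

Section \ref{sec:prelim} fixes notation and states the background results that
we use. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section
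\ref{sec:topology}, and Theorem \ref{thm:D} in Section \ref{sec:complex}.

\section{Flag varieties and Anosov representations}\label{sec:prelim}

\subsection{Schubert cells and ideals}

For the facts in this subsection see \cite{Borel} and \cite{BB}. Fix Cartan and
Borel subgroups $H<B<G$ with $B<P\cap Q$. Let $W_P,W_Q<W$ be the Weyl groups of
$P$ and $Q$, let $w_0\in W$ be the longest element, and write $X=G/P$.

The variety $X$ is the disjoint union of the \emph{Schubert cells}
$C_w=BwP/P\simeq\C^{\ell(w)}$, where $w\in W/W_P$ and $\ell(w)$ is the least
length of an element of the coset. We have $\ell(w_0w)=n-\ell(w)$. The only
$H$-fixed point in $C_w$ is $wP$. The closure of $C_w$ is the union of the
cells $C_v$ with $v\leq w$ in the Chevalley-Bruhat order.

An \emph{ideal} is a downward closed subset $I\subset W$. It has \emph{type
$(Q,P)$} if $W_QIW_P=I$. It is \emph{slim} if $I\cap w_0I=\emptyset$, and
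\emph{balanced} if $W=I\sqcup w_0I$. Multiplication by $w_0$ reverses the
order, so $I^\perp=w_0(W-I)$ is also an ideal. A right-$W_P$-invariant ideal
defines a closed subvariety
\[ \Phi=\Phi^I=\bigcup_{w\in I/W_P}C_w\subset X . \]
If $I$ has type $(Q,P)$ then $\Phi$ is $Q$-invariant, so each point
$p=gQ\in G/Q$ has a well-defined \emph{thickening} $\Phi_p=g\Phi$.

The parabolic $Q$ is \emph{symmetric} if $w_0Qw_0^{-1}$ is opposite to $Q$. In
this case two points of $G/Q$ are \emph{opposite} if they form a pair in the
$G$-orbit of $(eQ,w_0Q)$.

\subsection{Limit sets and domains}\label{sec:anosov}

Identify the Gromov boundary of $\pi$ with $\R/\Z$. We use only the following
properties of Anosov representations, all from \cite{GW}. A $Q$-Anosov
representation $\rho$ has a continuous equivariant \emph{limit curve}
$\xi:\R/\Z\to G/Q$. It sends distinct points to opposite points, and sends the
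attracting fixed point of each $\gamma\neq e$ to an attracting fixed point of
$\rho(\gamma)$. The $Q$-Anosov representations form an open subset of
$\Hom(\pi,G)$, on which $\xi$ varies continuously in the uniform topology.

The limit set and domain associated to an ideal $I$ of type $(Q,P)$ are
\[ \Lambda=\bigcup_{t\in\R/\Z}\Phi_{\xi(t)},\qquad \Omega=X-\Lambda . \]
If $I$ is balanced, then $\pi$ acts properly discontinuously and cocompactly on
$\Omega$ \cite{KLP}. The action is free because $\pi$ is torsion-free, so
$\Omega\to\W$ is a regular covering with group $\pi$.

\subsection{Fuchsian and quasi-Hitchin representations}\label{sec:fuchsian}

Let $G$ be simple and adjoint. We normalize the principal embedding
$\iota:\PSL_2\C\to G$ of \cite{Kostant} so that it takes upper triangular
matrices into $B$, and takes $a=\mathrm{diag}(\lambda,\lambda^{-1})$ to the
element of $H$ on which every simple root has the value $\lambda^2$. A
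representation is \emph{$G$-(quasi-)Fuchsian} if it is conjugate to
$\iota\circ\eta$ with $\eta$ (quasi-)Fuchsian. Conjugation only translates
$\Omega$, so we ignore it. These representations are $Q$-Anosov \cite{GW}.

A representation is \emph{quasi-Hitchin} if it lies in the same connected
component of the set of $Q$-Anosov representations as a $G$-Fuchsian one. Such
a component is path connected, because the algebraic set $\Hom(\pi,G)$ is
locally path connected.

We recall how to find the limit curve of $\iota\circ\eta$. Define the
equivariant map $f:\CP^1\to G/Q$ by $f(h\cdot\infty)=\iota(h)Q$. For
$|\lambda|>1$, conjugation by $\iota(a)$ contracts the negative root groups, so
$\iota(a)$ attracts a dense open subset of $G/Q$ to $eQ$. In the same way
$\iota(a)^{-1}$ attracts a dense open subset to $w_0Q$. By equivariance, $f$
therefore sends the attracting fixed point of any loxodromic $h$ to the unique
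attracting fixed point of $\iota(h)$. Since attracting fixed points are dense
in the boundary of $\pi$, the limit curve of $\iota\circ\eta$ is the image under
$f$ of the limit curve of $\eta$. We also see that
$(f(\infty),f(0))=(eQ,w_0Q)$. As $\PSL_2\C$ is doubly transitive, $f$ sends
any two distinct points to opposite points.

\section{Topology}\label{sec:topology}

\subsection{Cohomology with compact supports}

Coefficients are in $\Z$ unless indicated. We write $H^*_c$ for sheaf
cohomology with compact supports, which agrees with singular cohomology on
compact polyhedra. Its basic properties can be found in \cite{Iversen}. If $Z$
is a closed subset of a locally compact Hausdorff space $Y$, there is an exact
sequence
\begin{equation}\label{eq:les}
\cdots\to H^j_c(Y-Z)\to H^j_c(Y)\to H^j_c(Z)\to H^{j+1}_c(Y-Z)\to\cdots .
\end{equation}
Products with intervals satisfy
\begin{equation}\label{eq:interval}
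H^j_c((0,1)\times Y)\simeq H^{j-1}_c(Y),\qquad H^*_c([0,1)\times Y)=0 .
\end{equation}
For an oriented $m$-manifold $Y$, Poincar\'e duality
$H_k(Y)\simeq H^{m-k}_c(Y)$ is natural with respect to orientation-preserving
homeomorphisms.

Let $Y$ be $\Phi$ or $X-\Phi$. Adding the cells of $Y$ in order of dimension
and applying \eqref{eq:les} gives the familiar fact that \emph{$H^*_c(Y)$ is
free abelian, with one generator of degree $2\ell(w)$ for each cell
$C_w\subset Y$.} The homology of $\Phi$ has the dual basis.

\subsection{Cutting the limit set}

\begin{lem}\label{lem:cut}
Let $\rho$ be $Q$-Anosov and let $I$ be a slim ideal of type $(Q,P)$.
\begin{enumerate}
\item Opposite points of $G/Q$ have disjoint thickenings.
\item The set $\Lambda$ is compact, and $\Lambda-\Phi_{\xi(0)}$ is homeomorphic
to $(0,1)\times\Phi$.
\end{enumerate}
\end{lem}

Statement (i) is due to Kapovich-Leeb-Porti \cite{KLP}; we include a proof.

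\begin{proof}
(i) It is enough to consider $\Phi\cap w_0\Phi$. This projective variety is
$H$-invariant, and it has no $H$-fixed point because $I\cap w_0I=\emptyset$. A
torus acting on a nonempty projective variety has a fixed point
\cite[Theorem 10.4]{Borel}, so the variety is empty.

(ii) Lift the loop $\xi$ to a path $g:[0,1]\to G$, and define
$F:[0,1]\times\Phi\to X$ by $F(t,x)=g(t)x$. The source is compact, so $F$ is a
closed map and its image $\Lambda$ is compact. By (i), $F$ is injective on
$(0,1)\times\Phi$, and this set is the full preimage of
$\Lambda-\Phi_{\xi(0)}$. Hence $F$ restricts to a closed continuous bijection
between these two sets.
\end{proof}

\subsection{Homology of domains}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $U=X-\Phi_{\xi(0)}$ and $Z=\Lambda-\Phi_{\xi(0)}$. Then $Z$ is closed in
$U$ and $U-Z=\Omega$. Since $U$ is a translate of $X-\Phi$, the group
$H^*_c(U)$ lies in even degrees. By Lemma \ref{lem:cut} and
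\eqref{eq:interval}, the group $H^*_c(Z)\simeq H^{*-1}(\Phi)$ lies in odd
degrees. Thus the restriction $H^*_c(U)\to H^*_c(Z)$ is zero, and
\eqref{eq:les} breaks into short exact sequences
\[ 0\to H^{j-2}(\Phi)\to H^j_c(\Omega)\to H^j_c(U)\to0 . \]
They split because the last term is free.

Take $j=2n-k$. The middle term is $H_k(\Omega)$ by Poincar\'e duality. The last
term has a basis indexed by the cosets $w\notin I/W_P$ with $2\ell(w)=2n-k$.
The map $w\mapsto w_0w$ matches these with the cosets in $I^\perp/W_P$ of length
$k/2$, that is, with the basis of $H_k(\Phi^{I^\perp})$.
\end{proof}

Statements (i) and (ii) of Theorem \ref{thm:C} follow by counting generators
and applying the universal coefficient theorem.

\subsection{The action on homology}

\begin{prop}\label{prop:trivial}
Under the hypotheses of Theorem \ref{thm:A}, the group $\pi$ acts trivially on
$H_*(\Omega)$.
\end{prop}

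\begin{proof}
If $\rho$ is $G$-Fuchsian, its limit curve is $f(\RP^1)$. The connected group
$\iota(\PSL_2\R)$ therefore preserves $\Omega$ and acts trivially on its
homology. Since this group contains $\rho(\pi)$, the $G$-Fuchsian case is
proved.

In general, choose a path $\rho_s$, $s\in[0,1]$, of $Q$-Anosov representations
from a $G$-Fuchsian one to $\rho$, with limit curves $\xi_s$ and domains
$\Omega_s$. Lift $(s,t)\mapsto\xi_s(t)$ to a map $g:[0,1]^2\to G$. Let
$\widehat\Omega\subset[0,1]\times X$ be the complement of the compact image of
\[ F:[0,1]^2\times\Phi\to[0,1]\times X,\qquad F(s,t,x)=(s,g(s,t)x). \]
Its slice over $s$ is $\Omega_s$, and $\pi$ acts on it by
$\gamma(s,x)=(s,\rho_s(\gamma)x)$.

Let $i\in\{0,1\}$ and $J=[0,1]-\{i\}$. The space $\widehat\Omega-\Omega_i$ is
obtained from $J\times X$ by removing two closed sets in succession: first
$F(J\times\{0\}\times\Phi)$, and then $F(J\times(0,1)\times\Phi)$. As in Lemma
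\ref{lem:cut}, $F$ is an embedding on each of these two products. By
\eqref{eq:interval}, the space $J\times X$ and both removed sets have
$H^*_c=0$. Hence $H^*_c(\widehat\Omega-\Omega_i)=0$ by \eqref{eq:les}. Applying
\eqref{eq:les} once more, the $\pi$-equivariant restriction maps
\[ H^*_c(\Omega_0)\leftarrow H^*_c(\widehat\Omega)\to H^*_c(\Omega_1) \]
are isomorphisms. By Poincar\'e duality, $H_*(\Omega_1)$ is isomorphic to the
trivial $\pi$-module $H_*(\Omega_0)$.
\end{proof}

\subsection{Homology of quotient manifolds}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}(iii)]
For a $\pi$-module $M$, the covering $\Omega\to\W$ has a Cartan-Leray spectral
sequence $H^p(\pi,H^q(\Omega,M))\Rightarrow H^{p+q}(\W,M)$
\cite[Section VII.7]{Brown}. The surface $S$ is a $K(\pi,1)$, and we have shown
that $H_*(\Omega)$ is free of finite rank with trivial $\pi$-action. Therefore
\[ E_2^{p,q}=H^p(S,M)\otimes H^q(\Omega). \]
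This vanishes unless $0\leq p\leq2$ and $q$ is even. The differential $d_2$
changes the parity of $q$, and the later differentials raise $p$ by at least
three. Hence $E_2=E_\infty$.

For $M=\Z$ every term is free, so $H^*(\W)\simeq H^*(S)\otimes H^*(\Omega)$.
Since $\W$ is a compact manifold, Theorem \ref{thm:A} follows by universal
coefficients.

Now let $M$ be the group ring $\Z\pi$. Simplicial cochains on a finite complex
with coefficients in $\Z\pi$ are the same as finitely supported integral
cochains on its $\pi$-covering \cite[Section VIII.7]{Brown}. Thus
$H^*(\W,M)=H^*_c(\Omega)$ and $H^*(S,M)=H^*_c(\widetilde S)$. The latter is
concentrated in degree two, where the orientation of $S$ identifies it with
$\Z$. The spectral sequence has a single column, and so it gives, with no
further choices,
\[ H_k(\Omega)\simeq H^{2n-k}_c(\Omega)\simeq H^{2n-2-k}(\Omega). \qedhere \]
\end{proof}

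\section{Complex geometry}\label{sec:complex}

In this section $G$ is simple of rank at least two and $I$ is balanced. We need
one combinatorial fact, which is proved by a different method in
\cite[Theorem 4.1(i)]{DS}.

\begin{lem}\label{lem:simple}
The ideal $I$ contains the reflection $s_\alpha$ in each simple root $\alpha$.
\end{lem}

\begin{proof}
Suppose that $s_\alpha\notin I$. Then $w_0s_\alpha\in I$, and so
$s_\alpha\not\leq w_0s_\alpha$. Thus $w_0s_\alpha$ is a product of the other
simple reflections, and it preserves the coefficient of $\alpha$ in every root.
Choose a simple root $\beta$ adjacent to $\alpha$ in the Dynkin diagram. The
reflection $s_\alpha$ permutes the positive roots other than $\alpha$, so
$w_0s_\alpha(\alpha+\beta)$ is a negative root. But its $\alpha$-coefficient is
$1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $\rho=\iota\circ\eta$ is $G$-quasi-Fuchsian, take $z\in\CP^1$ outside the
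limit curve of $\eta$. By Section \ref{sec:fuchsian}, $f(z)$ is opposite to
every point of the limit curve of $\rho$, so the hypothesis of the theorem
holds.

We first check that $\Omega$ is connected. If $w\in W/W_P$ has length $n-1$,
then $w_0w$ has length one and lies in $I/W_P$ by Lemma \ref{lem:simple}, so
$w\notin I/W_P$. Thus $r_{n-1}=0$, and Theorem \ref{thm:B} gives
$b_0(\Omega)=r_0+r_{n-1}=1$.

(i) It suffices to consider a holomorphic map $u:\Omega\to Y$. The set
$V=\{g\in G: g\Phi\subset\Omega\}$ is open, and it is nonempty by the
hypothesis and Lemma \ref{lem:cut}(i). Define $v:V\to Y$ by $v(g)=u(gP)$.

For a simple root $\alpha$, let $P_\alpha=B\cup Bs_\alpha B$ be the associated
parabolic subgroup. By Lemma \ref{lem:simple}, the image of
$P_\alpha/B\simeq\CP^1$ in $X$ lies in $\Phi$. For $g\in V$ its translate by
$g$ lies in $\Omega$, and $u$ is constant on this translate because $Y$ has no
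rational curves. Hence $dv$ annihilates the left-invariant vector fields coming
from the Lie algebra of $P_\alpha$. These subalgebras together generate the Lie
algebra of $G$, and the vector fields annihilated by $dv$ are closed under
brackets. Therefore $dv=0$. It follows that $u$ is constant on a nonempty open
set, and hence on the connected manifold $\Omega$.

(ii) Since $\Omega$ is connected, $\pi_1\W$ surjects onto $\pi$, and so
$b_1(\W)>0$. If $\W$ were K\"ahler, the Hodge decomposition
$H^1(\W,\C)=H^{1,0}\oplus\overline{H^{1,0}}$ would provide a nonzero closed
holomorphic $1$-form on $\W$. Its pullback to $\Omega$ would be exact, because
$H_1(\Omega)=0$ by Theorem \ref{thm:B}. A primitive would then be a nonconstant
holomorphic function on $\Omega$, contradicting (i).
\end{proof}

\end{document}
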